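\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of $L_p$-estimates]{A short proof of the $L_p$-estimates for time fractional parabolic equations with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dong and Kim on the $L_p$-solvability of time fractional parabolic equations whose leading coefficients are measurable in time and have locally small mean oscillation in space. The solution is split according to its spatial frequencies. The only non-elementary tools are the Hardy--Littlewood and Fefferman--Stein theorems.
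\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
-\partial_t^\alpha u+a^{ij}(t,x)D_{ij}u+b^i(t,x)D_iu+c(t,x)u=f(t,x)
\end{equation}
in $(0,T)\times\bR^d$ with zero initial data. Here $\alpha\in(0,1)$ and
$$
\partial_t^\alpha u(t,x)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u_t(s,x)\,ds
$$
is the Caputo derivative. Dong and Kim \cite{DK19} proved that for $1<p<\infty$ and $f\in L_p$ the equation has exactly one solution with $\partial_t^\alpha u,u,Du,D^2u\in L_p$, and that the norms of these functions are controlled by the norm of $f$. Their coefficients are bounded and measurable, and the matrix $(a^{ij})$ is uniformly elliptic and has small mean oscillation in $x$ on small cylinders. No regularity in $t$ is required. We prove this theorem in full by a much shorter argument.

For the usual time derivative, this class of coefficients goes back to Krylov \cite{Kr07a}, who estimated the mean oscillation of $D^2u$ and applied the Fefferman--Stein theorem. In \cite{Kr07b} he showed that the whole space theory for $a^{ij}=a^{ij}(t)$ with one exponent is enough to run this argument for all larger exponents. For the Caputo derivative, a Hilbert space theory is due to Zacher \cite{Za09}. Kim, Kim, and Lim \cite{KKL} used estimates of the fundamental solution to treat $a^{ij}$ that are piecewise continuous in $t$ and uniformly continuous in $x$.

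The proof in \cite{DK19} compares $u$, on each cylinder, with a solution of a homogeneous equation. The regularity of that solution comes from local estimates and a family of Sobolev embeddings involving $\partial_t^\alpha$. A level set argument in the manner of \cite{CP98} and a ``crawling of ink spots'' lemma then raise the exponent $p$ by a limited amount, and the procedure is iterated. Existence rests on \cite{KKL}. Mean oscillation estimates for \eqref{eq} were obtained later in \cite{DK21}, by an argument that takes the $L_p$-estimate and the embeddings of \cite{DK19} as input; see also \cite{DK23}. Level sets and iteration also underlie the recent work \cite{DR26} on operators that are non-local in both $t$ and $x$. Choi and Ryu \cite{CR26} have used frequency localization for \eqref{eq}, in the form of a maximum principle, to obtain H\"older--Zygmund estimates in $x$ when the coefficients have such regularity.

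We follow Krylov's scheme, but we obtain the mean oscillation estimate without solving an auxiliary equation and without any regularity theory for homogeneous equations. Suppose that the $L_q$-estimate is known for the operators $L=-\partial_t^\alpha+a^{ij}(t)D_{ij}$. We write
$$
u=\psi*u+z,
$$
where convolution with $\psi$ is a smooth cutoff to low spatial frequencies. It commutes with $L$ however rough $a^{ij}(t)$ may be. We localize $z$ by an integrable weight whose decay in $t$ matches the kernel of $\partial_t^\alpha$. The errors involve only $z$ and $Dz$, and they can be absorbed because $z$ has no low frequencies. Thus $D^2z$ is controlled locally by $Lu$ alone (Lemma \ref{high}), which is the main point of the paper. The other part, $\psi*D^2u$, oscillates little on small cylinders simply because derivatives can be moved onto $\psi$ (Lemma \ref{low}). Together these facts give the $L_p$-estimate for every $p>q$ at once, with $x$-dependent coefficients allowed. We start from $q=2$ and reach smaller exponents by duality. Existence follows from a telescoping sum. No embedding theorem, fundamental solution, iteration in $p$, or partition of unity is needed.

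Several ingredients are borrowed, although we include their proofs. The energy estimate, the formula for the commutator of $\partial_t^\alpha$ with a function of $t$, the duality argument, and the use of the strong maximal function are as in \cite{DK19}. A discrete form of \eqref{conv} appears in \cite[Section 4]{DK21}. Measuring oscillation against an approximation of the identity is an idea found in \cite{Ma04,ACDH}. The absorption uses a weighted form of the reverse Bernstein inequality (see \cite[Chapter 2]{BCD}), and Lemma \ref{low} is a pointwise estimate of Hedberg's type \cite{He72}.

Section \ref{sec2} states the results, and Section \ref{sec3} describes the function spaces and reduces solvability to a priori estimates. Section \ref{sec4} treats the case $p=2$ and the high frequencies. The mean oscillation estimate is proved in Section \ref{sec5} and the theorems in Section \ref{sec6}.

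\section{Notation and main results}\label{sec2}

Throughout, $\alpha\in(0,1)$, $T\in(0,\infty)$, and
$$
\bR^d_T=(0,T)\times\bR^d,\quad \Omega=(-\infty,T]\times\bR^d,\quad Q_r(t,x)=(t-r^{2/\alpha},t)\times B_r(x).
$$
Functions on $\bR^d_T$ are extended by zero to $t\le0$, and $\|\cdot\|_p$ is the norm of $L_p(\Omega)$. The derivatives $D$ and the convolution $*$ act on $x$ only. We write $(g)_E$ for the average of $g$ over $E$, and $\la y\ra=(1+|y|^2)^{1/2}$. Constants $N$ may change from line to line.

The coefficients are measurable functions on $\bR^{d+1}$, and for a fixed $\delta\in(0,1)$,
\begin{equation}\label{ell}
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2\quad(\xi\in\bR^d),\qquad |a^{ij}|,\ |b^i|,\ |c|\le\delta^{-1}.
\end{equation}
We put $a=(a^{ij})$ and
$$
Lu=-\partial_t^\alpha u+a^{ij}D_{ij}u.
$$
The two theorems below are the main results of \cite{DK19}. The space $\bH^{\alpha,2}_{p,0}(\bR^d_T)$ is defined in Section \ref{sec3}.

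\begin{theorem}\label{thm1}
Let $p\in(1,\infty)$ and $a=a(t)$. For every $f\in L_p(\bR^d_T)$ the equation $Lu=f$ has exactly one solution $u\in\bH^{\alpha,2}_{p,0}(\bR^d_T)$, and
\begin{equation}\label{est1}
\|\partial_t^\alpha u\|_p+\|D^2u\|_p\le N(d,\delta,\alpha,p)\|f\|_p.
\end{equation}
\end{theorem}

For coefficients that depend on $x$ we need the following condition, in which $\gamma_0$ and $R_0$ are positive numbers.

\begin{assumption}[$\gamma_0,R_0$]\label{bmo}
For all $(t_0,x_0)\in\bR^{d+1}$, $r\in(0,R_0]$, and $i,j$,
$$
\big(|a^{ij}-\bar a^{ij}|\big)_{Q_r(t_0,x_0)}\le\gamma_0,\quad\text{where}\quad \bar a^{ij}(t)=\big(a^{ij}(t,\cdot)\big)_{B_r(x_0)}.
$$
\end{assumption}

\begin{theorem}\label{thm2}
Let $p\in(1,\infty)$. There is $\gamma_0=\gamma_0(d,\delta,\alpha,p)\in(0,1)$ with the following property. If Assumption \ref{bmo} $(\gamma_0,R_0)$ holds for some $R_0>0$, then for every $f\in L_p(\bR^d_T)$ equation \eqref{eq} has exactly one solution $u\in\bH^{\alpha,2}_{p,0}(\bR^d_T)$, and
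\begin{equation}\label{est2}
\|u\|_{\bH^{\alpha,2}_p(\bR^d_T)}\le N(d,\delta,\alpha,p,R_0,T)\|f\|_p.
\end{equation}
\end{theorem}

\section{Function spaces}\label{sec3}

Let $I^0$ be the identity and, for $\beta>0$,
$$
I^\beta g(t)=\frac1{\Gamma(\beta)}\int_0^t\tau^{\beta-1}g(t-\tau)\,d\tau.
$$
The beta integral and Minkowski's inequality give
\begin{equation}\label{I}
I^\beta I^{\beta'}=I^{\beta+\beta'},\qquad \|I^\beta g\|_p\le\frac{T^\beta}{\Gamma(\beta+1)}\|g\|_p.
\end{equation}

As in \cite{DK19}, $\bH^{\alpha,2}_p(\bR^d_T)$ consists of the functions $u$ such that $u,Du,D^2u\in L_p(\bR^d_T)$ and, for some $g\in L_p(\bR^d_T)$,
$$
\int_{\bR^d_T}g\varphi=-\int_{\bR^d_T}(I^{1-\alpha}u)\varphi_t\quad\text{for all }\varphi\in C_0^\infty([0,T)\times\bR^d).
$$
It is a Banach space with the norm $\|g\|_p+\|u\|_p+\|Du\|_p+\|D^2u\|_p$. Its subspace $\bH^{\alpha,2}_{p,0}(\bR^d_T)$ is the closure of the smooth functions on $[0,T]\times\bR^d$ that vanish for $t=0$ and for large $|x|$. On this subspace one writes $\partial_t^\alpha u=g$. We shall use the interpolation inequality in $x$,
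\begin{equation}\label{interp}
\|Du\|_p\le\varepsilon\|D^2u\|_p+N(d,p)\varepsilon^{-1}\|u\|_p,\qquad\varepsilon>0.
\end{equation}

All computations take place in the class $\cD$ of smooth functions on $[0,T]\times\bR^d$ that vanish for $t=0$ and, together with all their derivatives, decay faster than any power of $|x|$, uniformly in $t$. Cutting off in $x$ shows that $\cD$ is a dense subspace of $\bH^{\alpha,2}_{p,0}(\bR^d_T)$ for every $p\in(1,\infty)$. For $u\in\cD$ we have $\partial_t^\alpha u=I^{1-\alpha}u_t$. Hence, by \eqref{I} and by integration by parts, respectively,
\begin{equation}\label{caputo}
u=I^\alpha\partial_t^\alpha u,\qquad
\partial_t^\alpha u(t,x)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{u(t,x)-u(t-\tau,x)}{\tau^{1+\alpha}}\,d\tau.
\end{equation}

Fix a real Schwartz function $\phi$ on $\bR^d$ whose Fourier transform $\int e^{-ix\cdot\xi}\phi(x)\,dx$ equals $1$ on $B_1$ and $0$ outside $B_2$. With $\phi_\rho(x)=\rho^{-d}\phi(x/\rho)$,
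\begin{equation}\label{phi}
\int_{\bR^d}\phi_\rho\,dx=1,\qquad\phi_{2\rho}*\phi_\rho=\phi_{2\rho}.
\end{equation}

\begin{lemma}\label{solv}
Let $p\in(1,\infty)$ and $L_0=-\partial_t^\alpha+\Delta$, and let $L_1$ be a bounded linear operator from $\bH^{\alpha,2}_{p,0}(\bR^d_T)$ to $L_p(\bR^d_T)$. Suppose that
$$
\|u\|_{\bH^{\alpha,2}_p(\bR^d_T)}\le N_0\|(1-\lambda)L_0u+\lambda L_1u\|_p\quad\text{for all }u\in\cD,\ \lambda\in[0,1].
$$
Then this estimate holds for all $u\in\bH^{\alpha,2}_{p,0}(\bR^d_T)$, and $L_1$ is bijective.
\end{lemma}

\begin{proof}
The estimate extends by density, so these operators are injective and have closed range. By the method of continuity it remains to show that the range of $L_0$ is dense.

The functions $f=\phi_{2\rho}*g$, where $g\in C_0^\infty(\bR^d_T)$ and $\rho>0$, are dense in $L_p(\bR^d_T)$. For such a function $f=\phi_\rho*f$, so $\|\Delta^nf\|_p\le A^n\|f\|_p$ with $A=\|\Delta\phi_\rho\|_{L_1(\bR^d)}$. Since $f$ vanishes near $t=0$, we have $I^\beta f\in\cD$ and $\partial_t^\alpha I^\beta f=I^{\beta-\alpha}f$ for $\beta\ge\alpha$. Therefore
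$$
u_n:=-\sum_{k=0}^{n-1}I^{(k+1)\alpha}\Delta^kf\in\cD,\qquad L_0u_n=f-I^{n\alpha}\Delta^nf.
$$
By \eqref{I}, $\|L_0u_n-f\|_p\le(AT^\alpha)^n\|f\|_p/\Gamma(n\alpha+1)\to0$.
\end{proof}

\section{Auxiliary results}\label{sec4}

In this section $a=a(t)$. For $q\in(1,\infty)$ we say that $(E_q)$ holds if there is a constant $N=N(d,\delta,\alpha,q)$ such that
\begin{equation}\tag{$E_q$}
\|D^2u\|_q\le N\|Lu\|_q
\end{equation}
for all $T\in(0,\infty)$, all $u\in\cD$, and all $a=a(t)$ satisfying \eqref{ell}.

\begin{proposition}\label{L2}
$(E_2)$ holds.
\end{proposition}

\begin{proof}
For $v\in\cD$ and $\tau>0$, the Cauchy--Schwarz inequality gives
$$
\int_\Omega v(t,x)v(t-\tau,x)\,dx\,dt\le\|v\|_2^2.
$$
So $\int_\Omega v\,\partial_t^\alpha v\ge0$ by \eqref{caputo}. Integrating by parts in $x$ and taking $v=D_ku$, we get
$$
\int_\Omega Lu\,\Delta u=\int_\Omega D_ku\,\partial_t^\alpha D_ku+\int_\Omega a^{ij}D_{ik}u\,D_{jk}u\ge\delta\|D^2u\|_2^2.
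$$
Since $\|\Delta u\|_2=\|D^2u\|_2$, the claim follows with $N=\delta^{-1}$.
\end{proof}

Let $K(x)=\la x\ra^{-d-2}$. Given a center $(t_0,x_0)\in\bR^{d+1}$, we set
\begin{equation}\label{w}
w(t,x)=\la t-t_0\ra^{-1-\alpha}K(x-x_0),\qquad\|g\|_{q,w}=\Big(\int_\Omega|g|^qw\,dx\,dt\Big)^{1/q}.
\end{equation}

\begin{lemma}[Weighted estimate]\label{weighted}
Suppose that $(E_q)$ holds. Then for every center and every $z\in\cD$,
$$
\|D^2z\|_{q,w}\le N\big(\|Lz\|_{q,w}+\|Dz\|_{q,w}+\|z\|_{q,w}\big),\qquad N=N(d,\delta,\alpha,q).
$$
\end{lemma}

\begin{proof}
Write $w^{1/q}=\eta(t)\zeta(x)$ with $\eta^q(t)=\la t-t_0\ra^{-1-\alpha}$. Then $\eta\zeta z\in\cD$ and $|D\zeta|+|D^2\zeta|\le N\zeta$. Applying $(E_q)$ to $\eta\zeta z$ and using the product rule in $x$, we obtain the assertion with the additional term $N\|\zeta h\|_q$ on the right, where by \eqref{caputo}
$$
h:=\partial_t^\alpha(\eta z)-\eta\,\partial_t^\alpha z=\frac{\alpha}{\Gamma(1-\alpha)}\int_{-\infty}^t\frac{\eta(t)-\eta(s)}{(t-s)^{1+\alpha}}\,z(s,x)\,ds.
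$$
It remains to show that $\|\zeta h\|_q\le N\|z\|_{q,w}$. Since $\log\eta$ is Lipschitz,
$$
|\eta(t)-\eta(s)|\le N\min\{1,|t-s|\}\big(\eta(t)+\eta(s)\big).
$$
The function $k(\tau)=\min\{1,|\tau|\}|\tau|^{-1-\alpha}$ is integrable on $\bR$, so H\"older's inequality yields
\begin{equation}\label{h}
|h(t,x)|^q\le N\int_{-\infty}^tk(t-s)\big(\eta^q(t)+\eta^q(s)\big)|z(s,x)|^q\,ds.
\end{equation}
If $|t-s|\le\la s-t_0\ra/2$, then $\eta^q(t)\le N\eta^q(s)$. Otherwise $k(t-s)\le N\eta^q(s)$. As both $k$ and $\eta^q$ are integrable, it follows that
\begin{equation}\label{conv}
\int_\bR k(t-s)\eta^q(t)\,dt\le N\eta^q(s).
\end{equation}
To finish, multiply \eqref{h} by $\zeta^q(x)$, integrate over $\Omega$, and use \eqref{conv}.
\end{proof}

For the high frequency part of a function, the lower-order terms can be removed.

\begin{lemma}[High frequencies]\label{high}
Suppose that $(E_q)$ holds. There are a Schwartz function $\psi$ on $\bR^d$ and a constant $N$, both depending only on $d,\delta,\alpha,q$, such that for every center and every $u\in\cD$,
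$$
\|D^2u-\psi*D^2u\|_{q,w}\le N\|Lu\|_{q,w}.
$$
\end{lemma}

\begin{proof}
Since $w(t,x+y)\le N\la y\ra^{d+2}w(t,x)$, translation by $y\in\bR^d$ increases the norm $\|\cdot\|_{q,w}$ by a factor of at most $N\la y\ra^{d+2}$. We apply Minkowski's inequality to
\begin{align*}
\phi_\rho*g(t,x)&=\int_{\bR^d}\phi(y)\,g(t,x-\rho y)\,dy,\\
(g-\phi_\rho*g)(t,x)&=\rho\int_0^1\int_{\bR^d}\phi(y)\,y\cdot Dg(t,x-\theta\rho y)\,dy\,d\theta.
\end{align*}
For $0<\rho\le1$ this gives, with $N$ independent of $\rho$,
\begin{equation}\label{moll}
\|\phi_\rho*g\|_{q,w}\le N\|g\|_{q,w},\qquad\|g-\phi_\rho*g\|_{q,w}\le N\rho\|Dg\|_{q,w}.
\end{equation}

Let $\rho\le1/2$ and $z=u-\phi_\rho*u\in\cD$. By \eqref{phi}, $\phi_{2\rho}*z=0$, and hence also $\phi_{2\rho}*Dz=0$. The second inequality in \eqref{moll}, used with $2\rho$ for $g=z$ and for $g=Dz$, shows that
$$
\|z\|_{q,w}+\|Dz\|_{q,w}\le N\rho\|D^2z\|_{q,w}.
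$$
Because $a$ is independent of $x$, we have $Lz=Lu-\phi_\rho*Lu$. Lemma \ref{weighted} and the first inequality in \eqref{moll} now give
$$
\|D^2z\|_{q,w}\le N\|Lu\|_{q,w}+N\rho\|D^2z\|_{q,w},
$$
where $N=N(d,\delta,\alpha,q)$ and all the norms are finite. Fix $\rho$ so that $N\rho\le1/2$ and take $\psi=\phi_\rho$.
\end{proof}

\section{Mean oscillation estimates}\label{sec5}

For a function $g$ on $\Omega$, extended by zero to $t>T$, define the strong maximal function
$$
\cM g(t,x)=\sup\,(|g|)_{J\times B},
$$
where the supremum is over all compact intervals $J\ni t$ of positive length and all balls $B\ni x$. For $\mu\ge1$ put $\cM_\mu g=(\cM|g|^\mu)^{1/\mu}$, so that $\cM g\le\cM_\mu g$. The operator $\cM$ is dominated by the composition of the maximal operators in $t$ and in $x$. Thus the Hardy--Littlewood theorem gives
\begin{equation}\label{HL}
\|\cM_\mu g\|_p\le N(d,p,\mu)\|g\|_p,\qquad1\le\mu<p<\infty.
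\end{equation}

If $k\ge0$ is non-increasing on $(0,\infty)$, then
\begin{equation}\label{major}
\int_0^\infty k(\tau)\,(K*|g|)(t\pm\tau,x)\,d\tau\le N(d)\|k\|_{L_1(0,\infty)}\,\cM g(t,x).
\end{equation}
Indeed, $k$ and $K$ are superpositions of indicator functions of intervals $(0,r)$ and of balls centered at the origin. If $g$ is continuous on $\Omega$, we may take $k=\varepsilon^{-1}1_{(0,\varepsilon)}$ and let $\varepsilon\to0$. By Fatou's lemma,
\begin{equation}\label{major0}
K*|g|\le N(d)\,\cM g\quad\text{on }\Omega.
\end{equation}

For $u\in\cD$ we write from now on
$$
U=|\partial_t^\alpha u|+|D^2u|.
$$
The next lemma does not involve any equation.

\begin{lemma}[Low frequencies]\label{low}
Let $\psi$ be a Schwartz function on $\bR^d$, $u\in\cD$, and $v=\psi*D^2u$. Then $|v|\le N\cM u$ on $\Omega$. Moreover, for $(t,x),(s,y)\in\Omega$ with $|x-y|\le1$,
$$
|v(t,x)-v(s,y)|\le N\big(|t-s|^\alpha+|x-y|\big)\big(\cM U(t,x)+\cM U(s,y)\big).
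$$
Here $N=N(d,\alpha,\psi)$.
\end{lemma}

\begin{proof}
The functions $D\psi$ and $D^2\psi$, and their translates by vectors of length at most $1$, are bounded in absolute value by $NK$. Since $v=D^2\psi*u$ and $Dv=D\psi*D^2u$, inequality \eqref{major0} gives both $|v|\le N\cM u$ and
$$
|v(s,x)-v(s,y)|\le N|x-y|\,\cM U(s,y).
$$

For the increment in time we may assume that $\ell:=t-s>0$. By \eqref{caputo}, $v=I^\alpha h$ with $h=D^2\psi*\partial_t^\alpha u$. Therefore
\begin{align*}
\Gamma(\alpha)|v(t,x)-v(s,x)|&\le\int_0^\ell\tau^{\alpha-1}|h(t-\tau,x)|\,d\tau\\
&\quad+\int_0^\infty\big(\tau^{\alpha-1}-(\tau+\ell)^{\alpha-1}\big)|h(s-\tau,x)|\,d\tau.
\end{align*}
Both kernels are non-negative and non-increasing, and each has integral $\ell^\alpha/\alpha$. We bound $|h(\cdot,x)|$ by $N(K*U)(\cdot,x)$ in the first integral and by $N(K*U)(\cdot,y)$ in the second. By \eqref{major}, the right-hand side is at most $N\ell^\alpha(\cM U(t,x)+\cM U(s,y))$.
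\end{proof}

We now let $a$ depend on $x$, and put $a_y(t)=(a(t,\cdot))_{B_1(y)}$. These matrices again satisfy \eqref{ell}.

\begin{lemma}\label{coef}
Let Assumption \ref{bmo} $(\gamma_0,R_0)$ hold with $R_0\ge1$, and let $w$ be the weight \eqref{w} with center $(t_0,x_0)$. Then
$$
\int_{\bR^{d+1}}|a-a_{x_0}|\,w\,dx\,dt\le N(d,\alpha)\gamma_0.
$$
\end{lemma}

\begin{proof}
By assumption, $\int_{Q_1(s,y)}|a-a_y|\le N\gamma_0$ for all $(s,y)$. If $|y-y'|\le1$, then $B_1(y)\cap B_1(y')$ contains a ball of radius $1/2$. Integrating $|a_y-a_{y'}|\le|a-a_y|+|a-a_{y'}|$ over $Q_1(s,y)\cap Q_1(s,y')$, we find $\int_{s-1}^s|a_y-a_{y'}|\,dt\le N\gamma_0$. Any $y$ can be reached from $x_0$ in at most $1+|y-x_0|$ such steps, so
$$
\int_{Q_1(s,y)}|a-a_{x_0}|\,dx\,dt\le N\gamma_0\la y-x_0\ra.
$$
Multiply by $w(s,y)$ and integrate over $(s,y)\in\bR^{d+1}$. The lemma follows because $w\le Nw(s,y)$ on $Q_1(s,y)$ and $\la y-x_0\ra w(s,y)$ is integrable.
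\end{proof}

A \emph{box of size $r$} is a subset of $\Omega$ that is the product of a time interval with length in $[r^{2/\alpha}/2,r^{2/\alpha}]$ and a cube in $\bR^d$ of diameter $r$.

\begin{proposition}\label{osc}
Let $1<q<\mu<\infty$ and $\kappa\in(0,1)$. Suppose that $(E_q)$ and Assumption \ref{bmo} $(\gamma_0,R_0)$ hold. For $u\in\cD$ set
$$
G=(\kappa+\kappa^{-m}\gamma_0^\nu)\,\cM_\mu U+\kappa^{-m}\cM_\mu(Lu)+R_0^{-2}\cM u,
$$
where $m=(d+2/\alpha)/q$ and $\nu=1/q-1/\mu$. Then every box $C$ of size $r$ satisfies
\begin{align}
\big(|D^2u-(D^2u)_C|\big)_C&\le N\,(G)_C\quad\text{if }r\le\kappa R_0,\label{osc1}\\
\big(|D^2u|\big)_C&\le N\,(G)_C\quad\text{if }r=\kappa R_0,\label{osc2}
\end{align}
where $N=N(d,\delta,\alpha,q,\mu)$.
\end{proposition}

\begin{proof}
The statement is invariant under replacing $u$, $a$, $T$, $R_0$, and $r$ by
$$
R^{-2}u(R^{2/\alpha}t,Rx),\quad a(R^{2/\alpha}t,Rx),\quad R^{-2/\alpha}T,\quad R_0/R,\quad r/R.
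$$
Taking $R=r/\kappa$, we may assume that $r=\kappa$ and $R_0\ge1$, with $R_0=1$ in the case of \eqref{osc2}. Let $v=\psi*D^2u$, with $\psi$ from Lemma \ref{high}.

Take any point $(t_0,x_0)\in C$ as the center of $w$, and let $\bar L$ be the operator $L$ with $a_{x_0}(t)$ in place of $a$. We have $w\ge1/N$ on $C$ and $|C|\ge\kappa^{d+2/\alpha}/N$. Hence, by H\"older's inequality and Lemma \ref{high} for $\bar L$,
$$
\big(|D^2u-v|\big)_C\le N\kappa^{-m}\|D^2u-v\|_{q,w}\le N\kappa^{-m}\|\bar Lu\|_{q,w}.
$$
Next, $|\bar Lu|\le|Lu|+|a-a_{x_0}|U$. Since $a$ is bounded and $1/\nu>1$, Lemma \ref{coef} gives $\|a-a_{x_0}\|_{1/\nu,w}\le N\gamma_0^\nu$. By H\"older's inequality for the finite measure $w\,dx\,dt$,
$$
\|\bar Lu\|_{q,w}\le N\|Lu\|_{\mu,w}+N\gamma_0^\nu\|U\|_{\mu,w}.
$$
Finally, \eqref{major} shows that $\|g\|_{\mu,w}\le N\cM_\mu g(t_0,x_0)$ for any $g$. Altogether, $(|D^2u-v|)_C\le NG(t_0,x_0)$. The left-hand side does not depend on $(t_0,x_0)$, so
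\begin{equation}\label{highC}
\big(|D^2u-v|\big)_C\le N\,(G)_C.
\end{equation}

Any two points $(t,x),(s,y)\in C$ satisfy $|t-s|^\alpha\le\kappa^2$ and $|x-y|\le\kappa$. Averaging the estimate of Lemma \ref{low} over both points gives
$$
\big(|v-(v)_C|\big)_C\le N\kappa\,(\cM U)_C\le N\,(G)_C.
$$
Together with \eqref{highC}, this proves \eqref{osc1}. If $R_0=1$, then $|v|\le N\cM u\le NG$, and \eqref{highC} gives \eqref{osc2}.
\end{proof}

\section{\texorpdfstring{$L_p$}{Lp}-estimates}\label{sec6}

We first state the Fefferman--Stein theorem in the form we need. Given $r_0>0$, for $n\in\bZ$ put $r_n=2^{-n}r_0$ and $\ell_n=2^{-\lceil2n/\alpha\rceil}r_0^{2/\alpha}$. Let $\cP_n$ be the partition of $\Omega$ into the sets
$$
\big(T-(i+1)\ell_n,\,T-i\ell_n\big]\times d^{-1/2}r_n\big(j+(0,1]^d\big),\qquad i=0,1,\ldots,\quad j\in\bZ^d.
$$
They are boxes of size $r_n$. Each of them lies in a member of $\cP_{n-1}$ whose measure is at most $2^{d+1+2/\alpha}$ times larger. Let $g^\#(t,x)$ be the supremum of $(|g-(g)_C|)_C$ over all $C\in\bigcup_n\cP_n$ that contain $(t,x)$. The Fefferman--Stein theorem \cite{FS72}, in its version for filtrations of partitions \cite[Theorem 3.2.10]{Kr08}, says that
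\begin{equation}\label{FS}
\|g\|_p\le N(d,\alpha,p)\|g^\#\|_p\quad\text{for all }g\in L_p(\Omega),\quad1<p<\infty.
\end{equation}

\begin{proposition}\label{main}
Let $1<q<p<\infty$ and suppose that $(E_q)$ holds. There are $\gamma_0\in(0,1)$ and $N$, depending only on $d,\delta,\alpha,p,q$, such that under Assumption \ref{bmo} $(\gamma_0,R_0)$ every $u\in\cD$ satisfies
$$
\|\partial_t^\alpha u\|_p+\|D^2u\|_p\le N\|Lu\|_p+NR_0^{-2}\|u\|_p.
$$
\end{proposition}

\begin{proof}
Let $\kappa\in(0,1)$, $\mu=(p+q)/2$, and $r_0=\kappa R_0$, and take $G$ from Proposition \ref{osc}. The inequality in \eqref{osc1} holds for $C\in\cP_n$ when $n\ge0$. When $n<0$, such a $C$ is a disjoint union of members of $\cP_0$, and summing \eqref{osc2} over them gives
$$
\big(|D^2u-(D^2u)_C|\big)_C\le2\big(|D^2u|\big)_C\le N\,(G)_C.
$$
Hence $(D^2u)^\#\le N\cM G$, and $\|D^2u\|_p\le N\|G\|_p$ by \eqref{FS} and \eqref{HL}. Since $U\le|Lu|+N|D^2u|$, another use of \eqref{HL} yields
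$$
\|U\|_p\le N(\kappa+\kappa^{-m}\gamma_0^\nu)\|U\|_p+N\kappa^{-m}\|Lu\|_p+NR_0^{-2}\|u\|_p
$$
with $N=N(d,\delta,\alpha,p,q)$. Choose first $\kappa$ and then $\gamma_0$ so that $N(\kappa+\kappa^{-m}\gamma_0^\nu)\le1/2$. As $\|U\|_p<\infty$, the first term on the right can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For each $p$, the theorem follows from $(E_p)$. Indeed, $(E_p)$ and the equation give \eqref{est1} on $\cD$, and by density on $\bH^{\alpha,2}_{p,0}(\bR^d_T)$. By \eqref{caputo}, \eqref{I}, and \eqref{interp}, the full norm of $u$ is then at most $N(d,\delta,\alpha,p,T)\|Lu\|_p$. Convex combinations of $a$ with the identity matrix also satisfy \eqref{ell}, so Lemma \ref{solv} applies.

Property $(E_2)$ is Proposition \ref{L2}. For $p>2$, note that $a=a(t)$ satisfies Assumption \ref{bmo} for all $\gamma_0$ and $R_0$. We obtain $(E_p)$ from Proposition \ref{main} with $q=2$ by letting $R_0\to\infty$.

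Now let $p<2$ and $p'=p/(p-1)$. Put $\tilde L=-\partial_t^\alpha+a^{ij}(T-t)D_{ij}$ and
$$
[g,h]=\int_{\bR^d_T}g(t,x)h(T-t,x)\,dx\,dt.
$$
By Fubini's theorem $[I^\alpha g,h]=[g,I^\alpha h]$. So for $u,v\in\cD$ the first formula in \eqref{caputo} gives $[\partial_t^\alpha u,v]=[u,\partial_t^\alpha v]$. Integrating by parts in $x$ and using $(E_{p'})$ for $\tilde L$, we get
$$
\big|[D_{kl}u,\tilde Lv]\big|=\big|[Lu,D_{kl}v]\big|\le N\|Lu\|_p\|\tilde Lv\|_{p'}.
$$
The theorem is already proved for $p'>2$, so the functions $\tilde Lv$ with $v\in\cD$ are dense in $L_{p'}(\bR^d_T)$. This proves $(E_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1}, $(E_q)$ holds for $q=(1+p)/2$. Take $\gamma_0$ from Proposition \ref{main} with this $q$. Conditions \eqref{ell} and Assumption \ref{bmo} $(\gamma_0,R_0)$ persist when the operator in \eqref{eq} is replaced by a convex combination of it with $-\partial_t^\alpha+\Delta$. By Lemma \ref{solv}, it therefore suffices to prove \eqref{est2} for $u\in\cD$, with $f$ defined by \eqref{eq}.

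For $\tau\in(0,T]$ let
$$
Y(\tau)=\|\partial_t^\alpha u\|_{L_p(\bR^d_\tau)}+\|D^2u\|_{L_p(\bR^d_\tau)}.
$$
We apply Proposition \ref{main}, with $\tau$ in place of $T$, to $Lu=f-b^iD_iu-cu$, and absorb the term containing $Du$ by \eqref{interp}. This gives
$$
Y(\tau)\le N_1\|f\|_p+N_1\|u\|_{L_p(\bR^d_\tau)},\qquad N_1=N_1(d,\delta,\alpha,p,R_0).
$$
From $u=I^\alpha\partial_t^\alpha u$ and Minkowski's inequality,
\begin{equation}\label{uY}
\|u\|_{L_p(\bR^d_\tau)}\le\frac1{\Gamma(\alpha)}\int_0^\tau s^{\alpha-1}Y(\tau-s)\,ds=I^\alpha Y(\tau).
\end{equation}
Thus $Y\le N_1\|f\|_p+N_1I^\alpha Y$ on $(0,T]$. As in the usual proof of Gronwall's lemma, we substitute this inequality into itself repeatedly. Since $Y\le Y(T)<\infty$, for every $n\ge1$ we get
$$
Y(T)\le N_1\|f\|_p\sum_{k=0}^{n-1}\frac{(N_1T^\alpha)^k}{\Gamma(k\alpha+1)}+\frac{(N_1T^\alpha)^n}{\Gamma(n\alpha+1)}\,Y(T).
$$
As $n\to\infty$, the series converges and the last term tends to zero. Hence $Y(T)\le N(d,\delta,\alpha,p,R_0,T)\|f\|_p$. The bounds for $u$ and $Du$ follow from \eqref{uY} and \eqref{interp}, which completes the proof of \eqref{est2}.
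\end{proof}

\end{document}
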